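\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{hp}[thm]{Hypotheses}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pm}{\mathcal{P}(\Omega)}
\newcommand{\A}{\mathcal{A}}
\newcommand{\dw}{\mathbf{d}_1}
\newcommand{\eps}{\varepsilon}
\newcommand{\bo}[1]{\boldsymbol{#1}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\tv}[1]{\lVert #1\rVert_{TV}}
\newcommand{\dm}[1]{\frac{\delta #1}{\delta m}}
\newcommand{\meh}{m^{N,i}_{\bo x}}
\newcommand{\dive}{\operatorname{div}}

\begin{document}

\title[Convergence without the Master Equation]{Convergence in Mean Field Games with Neumann conditions, without the Master Equation}
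\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Ricciardi's theorem that the Nash system of $N$ players reflected at the boundary of a domain converges, at rate $1/N$, to the value $U$ of a monotone Mean Field Game. The function $U$ is never differentiated in the measure. An average of solutions of the Mean Field Games system solves the system up to a quadratic error, so $U$ is almost affine in the measure. This fact and a maximum principle give the theorem.
\end{abstract}

\maketitle

\section{Introduction}

The subject of this article is the limit, as $N\to\infty$, of a differential game whose $N$ players are kept inside a bounded domain $\Omega$ by reflection. The convergence theorem is due to Ricciardi \cite{R2}. Our contribution is a simpler proof.

Each player controls the drift of a diffusion with second order part $L\phi=\mathrm{tr}(a(x)D^2\phi)$, reflected along the co-normal $a\nu$, where $\nu$ is the outward unit normal. Player $i$ sees the others through their empirical measure
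$$
\meh=\frac1{N-1}\sum_{j\ne i}\delta_{x_j},\qquad \bo x=(x_1,\dots,x_N)\in\Omega^N .
$$
With Hamiltonian $H$, running cost $F$ and final cost $G$, the equilibrium values $v^N_i(t,\bo x)$ solve the \emph{Nash system}
\begin{equation}\label{nash}
\begin{cases}
\displaystyle-\partial_tv^N_i-\sum_jL_{x_j}v^N_i+H(x_i,D_{x_i}v^N_i)\\
\displaystyle\hspace{2.5cm}+\sum_{j\ne i}H_p(x_j,D_{x_j}v^N_j)\cdot D_{x_j}v^N_i=F(x_i,\meh),\\
v^N_i(T,\bo x)=G(x_i,\meh),\\
a(x_j)D_{x_j}v^N_i\cdot\nu(x_j)=0\quad\text{if }x_j\in\partial\Omega,\quad 1\le j\le N.
\end{cases}
\end{equation}
The limit model, which goes back to Lasry and Lions \cite{LL} and to Huang, Malham\'e and Caines \cite{HMC}, is the \emph{Mean Field Games system}
\begin{equation}\label{mfg}
\begin{cases}
-\partial_tu-Lu+H(x,Du)=F(x,m(t)),\qquad & u(T)=G(\cdot,m(T)),\\
\partial_tm=L^*m+\dive\big(mH_p(x,Du)\big), & m(t_0)=m_0,
\end{cases}
\end{equation}
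with $aDu\cdot\nu=0$ and no flux of $m$ on $\partial\Omega$. Its value is
\begin{equation}\label{defU}
U(t_0,x,m_0):=u(t_0,x),
\end{equation}
and the problem is to compare $v^N_i$ with the projection $u^N_i(t,\bo x):=U(t,x_i,\meh)$.

On the torus, Cardaliaguet, Delarue, Lasry and Lions \cite{CDLL} obtained an error of order $1/N$ by showing that $U$ is a classical solution of the Master Equation. The Neumann case follows their plan and takes two papers. In \cite{R1}, a linearized system in negative H\"older spaces is used to construct $\dm U$ and to derive the Master Equation, which has a boundary condition in the measure variable. In \cite{R2}, $\dm U$ is shown to be Lipschitz in $m$, the $u^N_i$ are shown to lie in $W^{2,\infty}$ and to solve \eqref{nash} approximately, and an extended It\^o formula concludes. We know of no other proof in this setting. For the Master Equation under other boundary behaviours, see \cite{DGR,Z}.

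Several works on $\R^d$ study convergence without a classical solution of the Master Equation. Lacker \cite{La} argues by compactness and gets no rate. Mou and Zhang \cite{MZ} iterate a short time estimate, for data which are only Lipschitz in the measure. Cirant, Jackson and Redaelli \cite{CJR} prove derivative bounds on the Nash system, uniform in $N$, and compare closed-loop with open-loop and distributed equilibria; see also \cite{JM}.

Our proof needs no linearized system, no Master Equation, no derivative of $U$ in $m$, and no bound on $v^N_i$ uniform in $N$. It rests on two observations.
\begin{itemize}
\item[(i)] The average of several solutions of \eqref{mfg} solves \eqref{mfg} up to an error which is quadratic in their spread. So the stability estimate that makes $U$ Lipschitz in $m$ also shows that $U$ commutes with averages in $m$, up to a quadratic error.
\item[(ii)] At a maximum point of a weighted norm of $(v^N_i-u^N_i)_i$, one can replace $u^N_i$ by a single solution of \eqref{mfg}, which is smooth. By (i), this costs $O(1/N)$ per unit time.
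\end{itemize}

Several ingredients are borrowed. The stability estimate is the duality argument of \cite{LL} with source terms, much as for the linearized systems in \cite{CDLL,R1}. The projections, and the idea of squaring the errors and averaging over the players, come from \cite{CDLL}. Replacing one particle at a time is Lindeberg's method \cite{Li}. That second order regularity of a limit flow gives weak errors of order $1/N$ is familiar in propagation of chaos \cite{MMW,CST,DT}. Observation (ii) is in the spirit of viscosity solutions. We reprove the main theorem of \cite{R2} in full, but not its additional estimates on feedbacks and trajectories.

The plan is the following.
\begin{itemize}
\item Section 2 contains the assumptions and the statement of the theorem.
\item Section 3 proves the stability estimate and observation (i).
\item Section 4 compares $u^N_i$ with solutions of \eqref{mfg} along independent particles.
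\item Section 5 carries out the maximum principle and concludes.
\end{itemize}

\section{Notation and Assumptions}

Fix $T>0$ and $\alpha\in(0,1)$. The set $\Omega\subset\R^d$ is the closure of a bounded open set with $\mathcal C^{2+\alpha}$ boundary, and $\Pm$ is the set of probability measures on it. H\"older norms are denoted as in \cite{CDLL,R2}. For a function $\phi$ and a signed or vector measure $\rho$, we write $\langle\rho,\phi\rangle$ for the integral, $\tv\rho$ for the total variation, and
$$
\norm\phi_1=\norm\phi_\infty+\norm{D\phi}_\infty,\qquad
\norm\rho_{-1}=\sup_{\norm\phi_1\le1}\langle\rho,\phi\rangle,\qquad
\dw(m,m')=\sup_{\mathrm{Lip}(\phi)\le1}\langle m-m',\phi\rangle .
$$
Since $\Omega$ is bounded and regular, $\dw(m,m')$ and $\norm{m-m'}_{-1}$ are comparable on $\Pm$, and we use them interchangeably. Constants $C$ depend only on $T$, $\Omega$, $a$, $H$, $F$, $G$. A function $\Phi$ on $\Pm$ is $\mathcal C^1$ if there is a continuous function $\dm\Phi(m,y)$ such that
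\begin{equation}\label{taylor}
\Phi(m')-\Phi(m)=\int_0^1\Big\langle m'-m,\dm\Phi\big(m+\tau(m'-m),\cdot\big)\Big\rangle\,d\tau .
\end{equation}

\begin{defn}
A \emph{test function} on a compact time interval $I$ is a function $\varphi\in\mathcal C^{1,2}(I\times\Omega)$ with $aD\varphi\cdot\nu=0$ on $\partial\Omega$. For weakly continuous families $\rho(t)$ of signed measures and $J(t)$ of vector measures, the equation $\partial_t\rho=L^*\rho+\dive J$, with no flux at the boundary, means that
\begin{equation}\label{weak}
\frac d{dt}\langle\rho,\varphi\rangle=\langle\rho,\partial_t\varphi+L\varphi\rangle-\langle J,D\varphi\rangle
\end{equation}
for every test function on every subinterval.
\end{defn}

Solutions of \eqref{nash} are classical: $v^N_i$ is continuous on $[0,T]\times\Omega^N$, and the derivatives appearing in \eqref{nash} are continuous on $[0,T)\times\Omega^N$; see Remark \ref{corners}. The assumptions are those of \cite{R2}.

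\begin{hp}\label{hyp}\
\begin{itemize}
\item[a.] The matrix $a$ is symmetric and of class $\mathcal C^{1+\alpha}$, and $a\ge\lambda I$ for some $\lambda>0$.
\item[b.] $H$ is smooth on $\Omega\times\R^d$, $H_p$ is bounded, and $0<H_{pp}\le CI$.
\item[c.] $F$ and $G$ are $\mathcal C^1$ in $m$ and monotone: $\langle m'-m,F(\cdot,m')-F(\cdot,m)\rangle\ge0$, and likewise for $G$. The norms $\norm{F(\cdot,m)}_\alpha$, $\norm{G(\cdot,m)}_{2+\alpha}$, $\norm{\dm F(\cdot,m,\cdot)}_{\alpha,2+\alpha}$ and $\norm{\dm G(\cdot,m,\cdot)}_{2+\alpha,2+\alpha}$ are bounded in $m$. The maps $m\mapsto\dm F(\cdot,m,\cdot)$ and $m\mapsto\dm G(\cdot,m,\cdot)$ are $\dw$-Lipschitz for the norms $\norm\cdot_{\alpha,1+\alpha}$ and $\norm\cdot_{2+\alpha,2+\alpha}$ respectively.
\item[d.] The functions $G(\cdot,m)$, $\dm F(x,m,\cdot)$ and $\dm G(x,m,\cdot)$ satisfy $aD\phi\cdot\nu=0$ on $\partial\Omega$.
\end{itemize}
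\end{hp}

The derivatives of $F$ and $G$ enter our argument only through two consequences. For $m,m'\in\Pm$, and for a random measure $M$ taking finitely many values in $\Pm$,
\begin{align}
\norm{F(\cdot,m')-F(\cdot,m)}_\infty+\norm{G(\cdot,m')-G(\cdot,m)}_1&\le C\dw(m,m'),\label{FG1}\\
\norm{\E F(\cdot,M)-F(\cdot,\E M)}_\infty+\norm{\E G(\cdot,M)-G(\cdot,\E M)}_1&\le C\,\E\big[\dw(M,\E M)^2\big].\label{FG2}
\end{align}
Indeed, let $\Phi$ be $F(x,\cdot)$, $G(x,\cdot)$ or $\partial_{x_k}G(x,\cdot)$. Then \eqref{taylor} and assumption c. give \eqref{FG1}, and also
$$
\Big|\Phi(m')-\Phi(m)-\Big\langle m'-m,\dm\Phi(m,\cdot)\Big\rangle\Big|\le C\dw(m,m')^2 .
$$
For $m'=M$ and $m=\E M$ the linear term has mean zero, and \eqref{FG2} follows.

Here is the main theorem of \cite{R2}. The second estimate is stated there in $L^1(m)$.

\begin{thm}\label{main}
Assume Hypotheses \ref{hyp}. Let $N\ge2$, let $(v^N_i)_i$ solve \eqref{nash}, and set
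$$
m^N_{\bo x}=\frac1N\sum_j\delta_{x_j},\qquad w^N_i(t,x_i,m)=\int_{\Omega^{N-1}}v^N_i(t,\bo x)\prod_{j\ne i}m(dx_j).
$$
Then, for all $i$, $t\in[0,T]$, $\bo x\in\Omega^N$ and $m\in\Pm$,
\begin{gather}
\big|v^N_i(t,\bo x)-U(t,x_i,m^N_{\bo x})\big|\le\frac CN,\label{res1}\\
\norm{w^N_i(t,\cdot,m)-U(t,\cdot,m)}_{L^1(m)}\le\norm{w^N_i(t,\cdot,m)-U(t,\cdot,m)}_\infty\le C\omega_N,\label{res2}
\end{gather}
where $\omega_N=N^{-1/2}$ if $d=1$, $\omega_N=N^{-1/2}\log N$ if $d=2$, and $\omega_N=N^{-1/d}$ if $d\ge3$.
\end{thm}

\section{The Mean Field Games system and its stability}

We quote the following four standard facts and prove everything else. The first is needed even to define $U$.

\begin{itemize}
\item[(A)] \emph{Existence} \cite[Proposition 3.3]{R1}. For each $(t_0,m_0)$, system \eqref{mfg} has a solution $(u,m)$, where $u$ is a test function on $[t_0,T]$ and $m(t)\in\Pm$. For a constant $C_0$ independent of $(t_0,m_0)$,
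$$
\norm u_{1+\frac\alpha2,2+\alpha}\le C_0,\qquad \dw(m(t),m(s))\le C_0|t-s|^{1/2}.
$$
\item[(B)] \emph{The heat semigroup} \cite[\S3.1.5 and Chapter 5]{Lu}. The operator $L$ with the condition $aD\phi\cdot\nu=0$ generates a strongly continuous semigroup $P_\tau$ on $\mathcal C(\Omega)$. The function $P_\tau\phi$ solves the Neumann problem classically for $\tau>0$, and
\begin{equation}\label{heat}
\norm{P_\tau\phi}_1\le C\norm\phi_1,\qquad\norm{P_\tau\phi}_1\le C\tau^{-1/2}\norm\phi_\infty\qquad(0<\tau\le T).
\end{equation}
Both bounds also follow from the Gaussian estimates for the Green function and its gradient \cite[Chapter VI]{GM}.
\item[(C)] \emph{Reflected diffusions} \cite{SV}. For a bounded continuous vector field $b(t,x)$ and $x_0\in\Omega$, the equation $\partial_t\mu=L^*\mu+\dive(b\mu)$, $\mu(t_0)=\delta_{x_0}$, has a solution in $\mathcal C([t_0,T];\Pm)$. It is the law of the reflected diffusion with generator $L-b\cdot D$.
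\item[(D)] \emph{Empirical measures} \cite[Theorem 1]{FG}. If $\bo Z$ has law $m^{\otimes N}$ with $m\in\Pm$, then $\E\,\dw(m^{N,i}_{\bo Z},m)\le C\omega_N$.
\end{itemize}

We begin with three linear consequences of \eqref{heat}.

\begin{lem}\label{lin}
Let $0\le t_0<t_1\le T$ and $K>0$. The following hold on $[t_0,t_1]$, with constants that may also depend on $K$.
\begin{itemize}
\item[(i)] If $z$ is a test function and $|\partial_tz+Lz|\le K|Dz|+\delta$ for a constant $\delta\ge0$, then $\sup_t\norm{z(t)}_1\le C(\norm{z(t_1)}_1+\delta)$.
\item[(ii)] If $\partial_t\rho=L^*\rho+\dive J$ and $\tv{J(t)}\le K\tv{\rho(t)}+k(t)$ with $k\ge0$, then
$$
\sup_t\norm{\rho(t)}_{-1}+\int_{t_0}^{t_1}\tv\rho\,dt\le C\Big(\norm{\rho(t_0)}_{-1}+\int_{t_0}^{t_1}k\,dt\Big).
$$
\item[(iii)] If $\mu$ is as in \emph{(C)} with $|b|\le K$, and $X,X'$ are independent with law $\mu(s)$, then $\E|X-X'|^2\le C(s-t_0)$.
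\end{itemize}
\end{lem}

\begin{proof}
(i) Duhamel's formula and \eqref{heat} give
$$
\norm{z(t)}_1\le C\big(\norm{z(t_1)}_1+\delta\big)+C\int_t^{t_1}(r-t)^{-1/2}\norm{z(r)}_1\,dr .
$$
Multiply by $e^{\gamma t}$ and take the supremum in $t$. Since $\int_0^\infty\tau^{-1/2}e^{-\gamma\tau}d\tau=\sqrt{\pi/\gamma}$, the last term is absorbed for $\gamma$ large.

(ii) Use $P_{s-r}\phi$ in \eqref{weak} for $r\in[t_0,s']$, and let $s'\uparrow s$. This gives
$$
\langle\rho(s),\phi\rangle=\langle\rho(t_0),P_{s-t_0}\phi\rangle-\int_{t_0}^s\langle J(r),DP_{s-r}\phi\rangle\,dr .
$$
The two bounds in \eqref{heat} yield
\begin{align*}
\norm{\rho(s)}_{-1}&\le C\norm{\rho(t_0)}_{-1}+C\int_{t_0}^s\tv{J(r)}\,dr,\\
\tv{\rho(s)}&\le C(s-t_0)^{-1/2}\norm{\rho(t_0)}_{-1}+C\int_{t_0}^s(s-r)^{-1/2}\tv{J(r)}\,dr .
\end{align*}
Multiply the second line by $e^{-\gamma s}$, integrate in $s$, and absorb the term $K\tv\rho$ as before. This bounds $\int\tv\rho$, and the first line then bounds $\norm{\rho(s)}_{-1}$.

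(iii) Let $\phi$ be a coordinate function and $\varphi(r,y)=P_{s-r}\phi(y)-P_{s-t_0}\phi(x_0)$. By \eqref{heat}, $\varphi$ and $D\varphi$ are bounded by $C$. Since $\varphi(t_0,x_0)=0$, using $\varphi^2$ in \eqref{weak} gives
$$
\operatorname{Var}\phi(X)\le\langle\mu(s),\varphi(s)^2\rangle=2\int_{t_0}^s\langle\mu,\,aD\varphi\cdot D\varphi-\varphi\,b\cdot D\varphi\rangle\,dr\le C(s-t_0).
$$
Summing over the coordinates concludes the proof.
\end{proof}

The next estimate is the only place where we use monotonicity. It is stated in the norm
$$
\norm{(z,\rho)}_*=\sup_{t\in[t_0,T]}\big(\norm{z(t)}_1+\norm{\rho(t)}_{-1}\big)+\int_{t_0}^T\tv{\rho(t)}\,dt .
$$

\begin{prop}\label{stab}
Let $(u,m)$ solve \eqref{mfg} as in \emph{(A)}. Let $\tilde u$ be a test function with $|D\tilde u|\le C_0$, let $\tilde m\in\mathcal C([t_0,T];\Pm)$, and suppose that
\begin{equation}\label{pert}
\begin{cases}
-\partial_t\tilde u-L\tilde u+H(x,D\tilde u)=F(x,\tilde m(t))+f,\qquad\tilde u(T)=G(\cdot,\tilde m(T))+g,\\
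\partial_t\tilde m=L^*\tilde m+\dive\big(\tilde mH_p(x,D\tilde u)+c\big).
\end{cases}
\end{equation}
Then $\norm{(\tilde u-u,\tilde m-m)}_*\le C\eps$, where
$$
\eps=\norm{\tilde m(t_0)-m(t_0)}_{-1}+\norm f_\infty+\norm g_1+\int_{t_0}^T\tv{c(t)}\,dt .
$$
\end{prop}

\begin{proof}
Put $z=\tilde u-u$, $\rho=\tilde m-m$ and $R=\norm{(z,\rho)}_*<\infty$. Omitting the variable $x$, we have
\begin{gather}
\partial_tz+Lz=H(D\tilde u)-H(Du)-\big(F(\tilde m)-F(m)\big)-f,\label{eqz}\\
\partial_t\rho=L^*\rho+\dive J,\qquad J=\tilde mH_p(D\tilde u)-mH_p(Du)+c.\notag
\end{gather}
Taking $\varphi=z$ in \eqref{weak}, we find
\begin{align*}
\frac d{dt}\langle\rho,z\rangle={}&-\big\langle\tilde m,\,H(Du)-H(D\tilde u)+H_p(D\tilde u)\cdot Dz\big\rangle\\
&-\big\langle m,\,H(D\tilde u)-H(Du)-H_p(Du)\cdot Dz\big\rangle\\
&-\langle\rho,F(\tilde m)-F(m)\rangle-\langle\rho,f\rangle-\langle c,Dz\rangle .
\end{align*}
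On the compact set $\Omega\times\{|p|\le C_0\}$ we have $H_{pp}\ge2\kappa I$ for some $\kappa>0$. Hence the first term is at most $-\kappa\langle\tilde m,|Dz|^2\rangle$. The second and third are nonpositive, by convexity and monotonicity. Monotonicity of $G$ gives $\langle\rho(T),z(T)\rangle\ge\langle\rho(T),g\rangle$. Therefore
\begin{equation}\label{energy}
\kappa\int_{t_0}^T\langle\tilde m,|Dz|^2\rangle\,dt\le\langle\rho(t_0),z(t_0)\rangle-\langle\rho(T),g\rangle-\int_{t_0}^T\big(\langle\rho,f\rangle+\langle c,Dz\rangle\big)dt\le\eps R .
\end{equation}
Now write $J=\rho H_p(Du)+\tilde m\big(H_p(D\tilde u)-H_p(Du)\big)+c$, and apply Lemma \ref{lin}(ii) with $k=C\langle\tilde m,|Dz|\rangle+\tv c$. By \eqref{energy} and the Cauchy--Schwarz inequality,
$$
\sup_t\norm{\rho(t)}_{-1}+\int_{t_0}^T\tv\rho\,dt\le C\big(\eps+\sqrt{\eps R}\big).
$$
By \eqref{eqz}, \eqref{FG1} and Lemma \ref{lin}(i), $\sup_t\norm{z(t)}_1\le C(\eps+\sup_t\norm{\rho(t)}_{-1})$. Thus $R\le C(\eps+\sqrt{\eps R})$, and so $R\le C\eps$.
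\end{proof}

Take $f=g=c=0$. We see that the solution in (A) is unique, so that $U$ is well defined, with $U(T,\cdot,\cdot)=G$. We also get
\begin{equation}\label{lip}
\norm{U(t,\cdot,m)-U(t,\cdot,m')}_1\le C\dw(m,m').
\end{equation}
By uniqueness, every solution $(u,m)$ satisfies
\begin{equation}\label{flow}
U(s,\cdot,m(s))=u(s,\cdot)\qquad\text{for }s\in[t_0,T].
\end{equation}
With (A), these two facts give $|U(s,x,m_0)-U(t_0,x,m_0)|\le C\sqrt{s-t_0}$. Hence $U$ is jointly continuous.

A second application of Proposition \ref{stab} gives the estimate which replaces all differentiability of $U$ in the measure.

\begin{prop}\label{affine}
Let $t_0\in[0,T)$, let $M$ be a random element of $\Pm$, and let $M'$ be an independent copy of $M$. Then
$$
\norm{\E\,U(t_0,\cdot,M)-U(t_0,\cdot,\E M)}_\infty\le C\,\E\big[\dw(M,M')^2\big].
$$
\end{prop}

\begin{proof}
As $\Pm$ is compact, $M$ is a uniform limit of random measures with finitely many values. By \eqref{lip}, we may assume that $M$ itself has finitely many values. Let $(u^M,m^M)$ be the solution of \eqref{mfg} starting from $(t_0,M)$, and set
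$$
\tilde u=\E u^M,\qquad\tilde m=\E m^M,\qquad\Delta=\norm{(u^M-\tilde u,\,m^M-\tilde m)}_* .
$$
By convexity of the norm and Proposition \ref{stab}, $\Delta\le C\,\E[\dw(M,M')\,|\,M]$. Hence $\E\Delta^2\le C\,\E[\dw(M,M')^2]$.

Averaging \eqref{mfg}, we find that $(\tilde u,\tilde m)$ solves \eqref{pert} with $\tilde m(t_0)=\E M$ and
\begin{align*}
f&=\big(H(D\tilde u)-\E H(Du^M)\big)+\big(\E F(m^M)-F(\tilde m)\big),\\
g&=\E G(m^M(T))-G(\tilde m(T)),\\
c&=\E\big[m^MH_p(Du^M)\big]-\tilde mH_p(D\tilde u)\\
&=\E\big[(m^M-\tilde m)\big(H_p(Du^M)-H_p(D\tilde u)\big)\big]+\tilde m\big(\E H_p(Du^M)-H_p(D\tilde u)\big).
\end{align*}
All the gradients are bounded by $C_0$, and $Du^M-D\tilde u$ has mean zero. So Taylor's formula around $D\tilde u$ gives
$$
|\E H(Du^M)-H(D\tilde u)|+|\E H_p(Du^M)-H_p(D\tilde u)|\le C\,\E\Delta^2 .
$$
The terms with $F$ and $G$ are at most $C\,\E\Delta^2$ by \eqref{FG2}. The total variation of the first term in the last expression for $c$, integrated in time, is at most
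$$
C\,\E\Big[\Delta\int_{t_0}^T\tv{m^M-\tilde m}\,dt\Big]\le C\,\E\Delta^2 .
$$
We now apply Proposition \ref{stab}, with $(u,m)$ the solution starting from $(t_0,\E M)$ and with $\eps\le C\,\E\Delta^2$. Since $\tilde u(t_0)=\E\,U(t_0,\cdot,M)$ and $u(t_0)=U(t_0,\cdot,\E M)$, the claim follows.
\end{proof}

\section{The projections $u^N_i$ along independent particles}

The projections $u^N_i(t,\bo x)=U(t,x_i,\meh)$ are continuous and agree with $v^N_i$ at time $T$. We now approximate them, near a given point, by smooth functions of one space variable.

Fix $(t,\bo x)\in[0,T)\times\Omega^N$. For each $i$, let $(u^i,m^i)$ be the solution of \eqref{mfg} starting from $(t,\meh)$, and put $b^i=H_p(\cdot,Du^i)$. Using (C), let $\mu^i$ solve
\begin{equation}\label{mui}
\partial_s\mu^i=L^*\mu^i+\dive(b^i\mu^i),\qquad\mu^i(t)=\delta_{x_i}.
\end{equation}
For $s\in[t,T)$, let $\bo X_s=(X^1_s,\dots,X^N_s)$ have law $\mu^1(s)\otimes\dots\otimes\mu^N(s)$. Since $u^i(t,\cdot)=U(t,\cdot,\meh)$, estimate \eqref{lip} gives
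\begin{equation}\label{space}
|u^N_i(t,\bo y)-u^i(t,y_i)|\le\frac CN\sum_{j\ne i}|y_j-x_j|\qquad\text{for all }\bo y\in\Omega^N.
\end{equation}
The corresponding estimate in time is the following.

\begin{prop}\label{cons}
For all $i$ and $s\in[t,T)$, almost surely,
$$
\Big|\E\big[u^N_i(s,\bo X_s)\,\big|\,X^i_s\big]-u^i(s,X^i_s)\Big|\le\frac{C(s-t)}N .
$$
\end{prop}

\begin{proof}
Set $\bar\mu=\frac1{N-1}\sum_{j\ne i}\mu^j$. By independence and \eqref{flow}, it is enough to prove that, for all $y\in\Omega$,
\begin{align}
\big|\E\,U(s,y,m^{N,i}_{\bo X_s})-U(s,y,\bar\mu(s))\big|&\le C(s-t)/N,\label{fluct}\\
\big|U(s,y,\bar\mu(s))-U(s,y,m^i(s))\big|&\le C(s-t)/N.\label{bias}
\end{align}

For \eqref{fluct}, we replace the particles by their laws one at a time. For $0\le k\le N$, let
$$
M_k=\frac1{N-1}\Big(\sum_{j\le k,\ j\ne i}\mu^j(s)+\sum_{j>k,\ j\ne i}\delta_{X^j_s}\Big).
$$
Then $M_0=m^{N,i}_{\bo X_s}$, $M_N=\bar\mu(s)$ and $M_i=M_{i-1}$. Let $k\ne i$ and condition on $(X^j_s)_{j>k}$. The measure $M_{k-1}$ then has mean $M_k$, and two independent copies of it differ only in the position of one atom of mass $\frac1{N-1}$. Proposition \ref{affine} and Lemma \ref{lin}(iii) give
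$$
\big|\E\,U(s,y,M_{k-1})-\E\,U(s,y,M_k)\big|\le\frac{C(s-t)}{(N-1)^2}.
$$
Summing over $k\ne i$ proves \eqref{fluct}.

For \eqref{bias}, note that $\dw(\meh,m^{N,j}_{\bo x})\le C/N$. Hence $\norm{b^i-b^j}_\infty\le C/N$ by Proposition \ref{stab}. The difference $\rho=\bar\mu-m^i$ vanishes at time $t$ and solves
$$
\partial_s\rho=L^*\rho+\dive\Big(b^i\rho+\frac1{N-1}\sum_{j\ne i}(b^j-b^i)\mu^j\Big).
$$
Lemma \ref{lin}(ii) on $[t,s]$ gives $\norm{\rho(s)}_{-1}\le C(s-t)/N$, and \eqref{bias} follows from \eqref{lip}.
\end{proof}

\section{The convergence result}

It remains to compare the projections with the solution of the Nash system.

\begin{thm}\label{comp}
Under Hypotheses \ref{hyp}, $\norm{v^N_k-u^N_k}_\infty\le C/N$ for every $1\le k\le N$.
\end{thm}

\begin{proof}
Fix $k$. For a family $\bo r=(r_1,\dots,r_N)$ of numbers or vectors, set
$$
|\bo r|_\theta=\Big(\sum_i\theta_i|r_i|^2\Big)^{1/2},\qquad\theta_i=\frac1{2N}+\frac12\mathbf 1_{\{i=k\}},\qquad\text{so that }\sum_i\theta_i=1.
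$$
Let $z_i=v^N_i-u^N_i$, and let $\gamma>0$ be a constant to be chosen. Until it is chosen, no constant depends on it. The function $e^{\gamma t}|\bo z(t,\bo x)|_\theta$ is continuous on $[0,T]\times\Omega^N$ and vanishes for $t=T$. We may assume that its maximum is positive, so it is attained at a point $(t,\bo x)$ with $t<T$. Put $W=|\bo z(t,\bo x)|_\theta$. Then
\begin{equation}\label{max}
|\bo z(s,\bo y)|_\theta\le e^{-\gamma(s-t)}W\qquad\text{for all }(s,\bo y)\in[0,T]\times\Omega^N.
\end{equation}
Since $\theta_k\ge\frac12$, it suffices to show that $W\le C/N$ for some $\gamma$ depending only on the data.

Take $u^i$, $b^i$, $\mu^i$ and $\bo X_s$ from Section 4, for this point $(t,\bo x)$. Define
$$
\phi_i(s,\bo y)=v^N_i(s,\bo y)-u^i(s,y_i),\qquad\A_j=L_{y_j}-b^j(s,y_j)\cdot D_{y_j},\qquad\A=\partial_s+\sum_j\A_j .
$$
Each $\phi_i$ satisfies the Neumann condition in every variable, and $\phi_i(t,\bo x)=z_i(t,\bo x)$. When no argument is shown, $\phi_i$ and its derivatives are evaluated at $(t,\bo x)$. We write
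$$
q_j=D_{y_j}\phi_j,\qquad Q=|\bo q|_\theta,\qquad\xi_j=\sum_i\theta_i\phi_iD_{y_j}\phi_i .
$$

\emph{Step 1: the first order condition.} We claim that
\begin{equation}\label{first}
|\xi_j|\le CW/N\qquad\text{for every }j.
\end{equation}
Let $\eta\in\R^d$ be such that $x_j+h\eta\in\Omega$ for all small $h\ge0$. Let $\bo y$ be obtained from $\bo x$ by moving $x_j$ to $x_j+h\eta$. By \eqref{space} and \eqref{max},
$$
|\bo\phi(t,\bo y)|_\theta\le W+Ch|\eta|/N,
$$
with equality at $h=0$. Squaring and differentiating at $h=0$ gives $\xi_j\cdot\eta\le CW|\eta|/N$. If $x_j$ is an interior point, take $\eta=\xi_j$. If $x_j\in\partial\Omega$ and $\xi_j\ne0$, take
$$
\eta=\xi_j-2\lambda^{-1}|\xi_j|\,a(x_j)\nu(x_j).
$$
This vector is admissible because $\eta\cdot\nu\le-|\xi_j|<0$, and $|\eta|\le C|\xi_j|$. The Neumann conditions give $\xi_j\cdot a\nu=0$, so $\xi_j\cdot\eta=|\xi_j|^2$. In both cases \eqref{first} follows.

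\emph{Step 2: the second order condition.} We claim that
\begin{equation}\label{second}
\sum_i\theta_i\phi_i\A\phi_i+\lambda Q^2\le-\gamma W^2+CW/N .
\end{equation}
Integrate out all the players except $i$, and set
$$
\psi_i(s,y_i)=\int_{\Omega^{N-1}}\phi_i(s,\bo y)\prod_{j\ne i}\mu^j(s,dy_j).
$$
Applying \eqref{mui} to each factor, we get
$$
\partial_s\psi_i=\int_{\Omega^{N-1}}\Big(\partial_s+\sum_{j\ne i}\A_j\Big)\phi_i(s,\bo y)\prod_{j\ne i}\mu^j(s,dy_j),
$$
while derivatives in $y_i$ pass under the integral. So $\psi_i$ and $\psi_i^2$ are test functions on $[t,t_1]$ for any $t_1\in(t,T)$. At $(t,x_i)$ we have $\psi_i=\phi_i$, $D\psi_i=q_i$ and $(\partial_s+\A_i)\psi_i=\A\phi_i$. Testing the equation for $\mu^i$ with $\psi_i^2$ gives
\begin{equation}\label{dynkin}
\frac12\frac d{ds}\Big|_{s=t}\E\big[\psi_i(s,X^i_s)^2\big]=\phi_i\A\phi_i+a(x_i)q_i\cdot q_i .
\end{equation}
On the other hand, $\psi_i(s,X^i_s)=\E[\phi_i(s,\bo X_s)\,|\,X^i_s]$. By Proposition \ref{cons}, this differs from $\E[z_i(s,\bo X_s)\,|\,X^i_s]$ by at most $C(s-t)/N$. The inequalities of Minkowski and Jensen, followed by \eqref{max}, give
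\begin{align*}
\Big(\sum_i\theta_i\,\E\big[\psi_i(s,X^i_s)^2\big]\Big)^{1/2}&\le\Big(\E|\bo z(s,\bo X_s)|_\theta^2\Big)^{1/2}+\frac{C(s-t)}N\\
&\le e^{-\gamma(s-t)}W+\frac{C(s-t)}N,
\end{align*}
with equality at $s=t$. Square, differentiate at $s=t$, and use \eqref{dynkin} and $a\ge\lambda I$. This is \eqref{second}.

\emph{Step 3: the equations.} Let $p_j=Du^j(t,x_j)$, so that $D_{x_j}v^N_j(t,\bo x)=p_j+q_j$ and $b^j(t,x_j)=H_p(x_j,p_j)$. Set
$$
\beta_j=H_p(x_j,p_j+q_j)-H_p(x_j,p_j),\qquad\text{so that }|\beta_j|\le C|q_j| .
$$
Subtract the equation for $u^i$ at $(t,x_i)$ from the equation for $v^N_i$ at $(t,\bo x)$. The terms with $F$ cancel, because $m^i(t)=\meh$. Since $D_{y_j}\phi_i=D_{x_j}v^N_i$ for $j\ne i$, we are left with
$$
\A\phi_i=\sum_{j=1}^N\beta_j\cdot D_{y_j}\phi_i+\Big[H(x_i,p_i+q_i)-H(x_i,p_i)-H_p(x_i,p_i+q_i)\cdot q_i\Big].
$$
As $H_p$ is bounded, the bracket is at most $C|q_i|$ in absolute value. Multiply by $\theta_i\phi_i$ and sum over $i$. By \eqref{first}, the bound $\frac1N\le2\theta_j$ and the Cauchy--Schwarz inequality,
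$$
\Big|\sum_i\theta_i\phi_i\A\phi_i\Big|\le\sum_j|\beta_j||\xi_j|+C\sum_i\theta_i|\phi_i||q_i|\le CW\sum_j\theta_j|q_j|+CWQ\le C_1WQ .
$$
Inserting this in \eqref{second}, we obtain
$$
\gamma W^2+\lambda Q^2\le C_1WQ+\frac{CW}N\le\lambda Q^2+\frac{C_1^2}{4\lambda}W^2+\frac{CW}N .
$$
The choice $\gamma=1+C_1^2/(4\lambda)$ gives $W\le C/N$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Since $\dw(\meh,m^N_{\bo x})\le\operatorname{diam}(\Omega)/N$, Theorem \ref{comp} and \eqref{lip} give \eqref{res1}. Next, let $\bo Z$ have law $m^{\otimes N}$. By Theorem \ref{comp}, \eqref{lip} and (D), for every $x\in\Omega$,
$$
|w^N_i(t,x,m)-U(t,x,m)|\le\frac CN+\E\big|U(t,x,m^{N,i}_{\bo Z})-U(t,x,m)\big|\le\frac CN+C\omega_N\le C\omega_N .
$$
This proves \eqref{res2}.
\end{proof}

\begin{rem}
In \cite{R1,R2}, the boundary conditions on $\dm F$ and $\dm G$ in assumption d. serve to obtain the boundary condition for $D_mU$. Our argument does not use them. It applies to any monotone $F$ and $G$ satisfying \eqref{FG1} and \eqref{FG2} for which (A) holds.
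\end{rem}

\begin{rem}\label{corners}
Like \cite{R2}, we take the solution of \eqref{nash} as given. The regularity we ask of it is not restrictive, despite the corners of $\Omega^N$. Suppose that the gradient of a solution is continuous, and $\alpha$-H\"older in $\bo x$ uniformly in time. Then so are the lower order terms of \eqref{nash}. The semigroup generated by $\sum_jL_{x_j}$ is the tensor power of $P_\tau$. Duhamel's formula and the Schauder bound $\norm{D^2P_\tau\phi}_\infty\le C\tau^{\frac\alpha2-1}\norm\phi_\alpha$, applied in the variable $x_j$ alone, show that $D^2_{x_jx_j}v^N_i$ is continuous for $t<T$. By the equation, so is $\partial_tv^N_i$. This covers the $W^{2,\infty}$ class to which It\^o's formula is applied in \cite{R2}.
\end{rem}

\begin{thebibliography}{99}

\bibitem{CDLL} Cardaliaguet, P., Delarue, F., Lasry, J.-M., Lions, P.-L. (2019). \emph{The Master Equation and the Convergence Problem in Mean Field Games}. Annals of Mathematics Studies 201, Princeton University Press.

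\bibitem{CST} Chassagneux, J.-F., Szpruch, L., Tse, A. (2019). \emph{Weak quantitative propagation of chaos via differential calculus on the space of measures}. arXiv:1901.02556.

\bibitem{CJR} Cirant, M., Jackson, J., Redaelli, D.F. (2025). \emph{A non-asymptotic approach to monotone stochastic differential games with many players}. arXiv:2505.01526.

\bibitem{DT} Delarue, F., Tse, A. (2021). \emph{Uniform in time weak propagation of chaos on the torus}. arXiv:2104.14973.

\bibitem{DGR} Di Persio, L., Garbelli, M., Ricciardi, M. (2022). \emph{The Master Equation in a bounded domain with absorption}. arXiv:2203.15583.

\bibitem{FG} Fournier, N., Guillin, A. (2015). \emph{On the rate of convergence in Wasserstein distance of the empirical measure}. Probab. Theory Related Fields, 162, 707--738.

\bibitem{GM} Garroni, M.G., Menaldi, J.-L. (1992). \emph{Green Functions for Second Order Parabolic Integro-Differential Problems}. Pitman Research Notes in Mathematics 275, Longman.

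\bibitem{HMC} Huang, M., Malham\'e, R.P., Caines, P.E. (2006). \emph{Large population stochastic dynamic games: closed-loop McKean--Vlasov systems and the Nash certainty equivalence principle}. Commun. Inf. Syst., 6, 221--251.

\bibitem{JM} Jackson, J., M\'esz\'aros, A.R. (2025). \emph{Quantitative convergence for displacement monotone Mean Field Games of control}. arXiv:2507.17014.

\bibitem{La} Lacker, D. (2020). \emph{On the convergence of closed-loop Nash equilibria to the mean field game limit}. Ann. Appl. Probab., 30, 1693--1761.

\bibitem{LL} Lasry, J.-M., Lions, P.-L. (2007). \emph{Mean field games}. Jpn. J. Math., 2, 229--260.

\bibitem{Li} Lindeberg, J.W. (1922). \emph{Eine neue Herleitung des Exponentialgesetzes in der Wahrscheinlichkeitsrechnung}. Math. Z., 15, 211--225.

\bibitem{Lu} Lunardi, A. (1995). \emph{Analytic Semigroups and Optimal Regularity in Parabolic Problems}. Birkh\"auser.

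\bibitem{MMW} Mischler, S., Mouhot, C., Wennberg, B. (2015). \emph{A new approach to quantitative propagation of chaos for drift, diffusion and jump processes}. Probab. Theory Related Fields, 161, 1--59.

\bibitem{MZ} Mou, C., Zhang, J. (2019). \emph{Wellposedness of second order master equations for mean field games with nonsmooth data}. arXiv:1903.09907.

\bibitem{R1} Ricciardi, M. (2021). \emph{The Master Equation in a Bounded Domain with Neumann Conditions}. Comm. Partial Differential Equations, DOI 10.1080/03605302.2021.2008965; arXiv:2105.08662.

\bibitem{R2} Ricciardi, M. (2022). \emph{The Convergence Problem in Mean Field Games with Neumann Boundary Conditions}. arXiv:2203.07882.

\bibitem{SV} Stroock, D.W., Varadhan, S.R.S. (1971). \emph{Diffusion processes with boundary conditions}. Comm. Pure Appl. Math., 24, 147--225.

\bibitem{Z} Zitridis, A. (2022). \emph{The Master Equation in a bounded domain under invariance conditions for the state space}. arXiv:2211.06514.

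\end{thebibliography}

\end{document}
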